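# Chimeralike states in Liénard networks of arbitrary size under attractive and repulsive global coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that chimeralike states persist for all time in a single population of identical Liénard oscillators under linear mean-field coupling, where they had been seen only numerically. For any prescribed accuracy, we find parameters, independent of the network size, at which one group synchronizes while a second group, a fixed fraction of the network, spreads uniformly along a limit cycle to that accuracy on time average. This happens for almost every initial state in an open set that leaves the phases unrestricted. It occurs under attractive and repulsive coupling when the nonlinear damping is weak. It also occurs under purely attractive coupling at every strength of the nonlinear damping, so repulsion is not necessary. Furthermore, we construct exponentially stable periodic chimeralike states in which no two incoherent oscillators ever meet, with both groups arbitrarily large and in a fixed ratio.

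## I. Introduction

Chimera states, in which identical oscillators divide into coherent and incoherent groups, were discovered under nonlocal coupling [1,2]. In finite rings they can be very long transients [3]. A simulation therefore cannot decide whether such a state is permanent.

A similar splitting occurs under global coupling [4–7], where it is called chimeralike. Yeldesbay, Pikovsky and Rosenblum [7] explained it semi-quantitatively by a bistability that the mean field itself sustains. Mishra et al. [8] found it numerically in a Liénard network with attractive and repulsive feedback. In their chimera-I state both groups are chaotic. In their chimera-II state a cluster stays near an equilibrium while the other oscillators are scattered along a closed curve. Their analytical result is the stability boundary of the homogeneous steady state. From it they inferred that the chimeralike states do not depend on the network size and that the two feedbacks must have opposite signs.

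The rigorous results known to us concern other settings. Ashwin and Burylko [9] constructed weak chimeras in modular networks and showed that globally coupled identical phase oscillators have none. Bick and Ashwin [10] treated weakly coupled populations with a suitably chosen coupling function. Eldering et al. [11] treated two linked stars, and Sélley and Tanzi [12] treated coupled maps in the thermodynamic limit. We know of no proof for one globally coupled population of a given oscillator that covers all large finite sizes.

We build on two earlier ideas. The first is that the linear stability of incoherent and splay states is decided harmonic by harmonic [13–15]. The second is that volume cannot grow indefinitely in a compact phase space. This underlies Ruelle's inequality for entropy production [16], and Ha and Ryoo [17] and Ryoo [18] used it to bound order parameters from below in first-order phase models. It does not carry over directly to second-order models, whose full flow can contract volume [19].

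In this paper we apply the volume argument to the phases alone, with estimates uniform in the network size, and obtain upper bounds on the order parameters. We then determine the signs of all harmonics for the network of Ref. [8] by means of elliptic functions. Section II describes the coupling. Section III treats all large networks at fixed parameters, and Section IV treats stable periodic states. Section V summarizes the results, and the Appendix contains the remaining proofs.

## II. Network coupling configuration

The network of Ref. [8] is

$$\dot x_i=y_i,\qquad \dot y_i=-\alpha x_iy_i-\beta x_i^3-\gamma x_i+K[(\bar y-y_i)+\epsilon(\bar x-x_i)],\tag{1}$$

where $i=1,\dots,N$, bars denote network means, $\alpha,K>0$ and $\beta>0>\gamma$. We rescale $x$ and $t$ so that $\beta=1$ and $\gamma=-1$. This replaces $\alpha$ by $\alpha/\sqrt\beta$, $K$ by $K/\sqrt{|\gamma|}$, and $K\epsilon$ by $L=K\epsilon/|\gamma|$. The cross-feedback is repulsive for $L<0$, and the stability line of Ref. [8] is $L=-2$. Equation (1) becomes

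$$\ddot x_i+(\alpha x_i+K)\dot x_i+V'(x_i)=w,\qquad w=K\bar y+L(\bar x-1),\tag{2}$$

with $V'(x)=x^3-(1-L)x-L=(x-1)(x^2+x+L)$.

The first $n$ oscillators will be the incoherent group. We put $p=n/N$ and $q=1-p$. If most oscillators are near $(1,0)$, then $w$ is small and each oscillator nearly obeys

$$\ddot x+(\alpha x+K)\dot x+V'(x)=0.\tag{3}$$

Suppose that (3) has a hyperbolic stable limit cycle $x=X(\theta)$, $\theta=\omega t$. We extend $\theta$ to a neighborhood of the cycle as the asymptotic phase. Let $Z=\partial\theta/\partial y$ be the phase response, and let $X_l,Z_l$ be the Fourier coefficients on the cycle. Define

$$G(s)=(Ks+L)\Big(1+\frac{Ks+L}{s^2+\alpha s+2}\Big),\qquad 
\Lambda_l=\operatorname{Re}\big[-il\,Z_{-l}\,G(il\omega)\,X_l\big].\tag{4}$$

The factor $G$ is the coupling, corrected for the response of the coherent cluster. We consider two limits.

* **Regime R (attractive and repulsive).** Fix $-2<L<0$ and $0<k<k_0(L)$. Put $K=k\alpha$ and let $\alpha\to0$.
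* **Regime A (purely attractive).** Fix any $\alpha>0$ and $\kappa_0<\kappa<1$. Put $L=\frac14-\sigma^4$ and $K=\alpha(\frac12+\kappa\sigma^2)$, and let $\sigma\downarrow0$.

**Lemma 1.** *There are $k_0(L)>0$ and $\kappa_0<1$ for which the following holds. Near either limit, (3) has a hyperbolic stable limit cycle. Moreover, there is a summable sequence $\Lambda_l^*>0$ such that*

$$\sum_{l\ge1}|\varsigma\Lambda_l-\Lambda_l^*|\to0,$$

*where $\varsigma=\alpha$ in regime R and $\varsigma=\alpha\sigma^2$ in regime A.*

The proof is in Appendix A. Throughout, $C$, $c$ and the constants in $O(\cdot)$ are positive and independent of $n$ and $N$.

## III. Chimeralike states: networks of arbitrary size

We measure incoherence by the discrepancy of the phases,

$$\mathcal D(t)=\sup_{\text{arcs }I}\left|\frac{\#\{i\le n:\theta_i(t)\in I\}}{n}-\frac{|I|}{2\pi}\right|.$$

We write $\langle F\rangle_t=\limsup_{t\to\infty}t^{-1}\int_0^tF\,ds$.

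**Theorem 1.** *Let $\delta>0$, and take either of the following:*

*(a) any $-2<L<0$ and $0<k<k_0(L)$, with $K=k\alpha$ and $\alpha$ sufficiently small;*

*(b) any $\alpha>0$, with $(K,L)$ in a suitable nonempty open subset of $\{K>0,\ L>0\}$.*

*Then there are $p_0>0$, $n_0$, a neighborhood $\mathcal U$ of a limit cycle of (3), and a neighborhood $\mathcal V$ of $(1,0)$, such that the following holds for all $n\ge n_0$ and $N\ge n/p_0$.*

*(i) For every initial state in $\mathcal U^n\times\mathcal V^{N-n}$, the last $N-n$ oscillators synchronize exponentially fast and eventually stay within $O(p)$ of $(1,0)$. The first $n$ eventually stay within $O(p)$ of the cycle, with $\dot\theta_i=\omega+O(p)$.*

*(ii) For Lebesgue almost every such initial state, $\langle\mathcal D\rangle_t\le\delta$.*

A cluster holding a fraction $f$ of the first group forces $\mathcal D\ge f$. Hence this group cannot converge to fewer than $1/\delta$ clusters, even if its phases start almost equal. A null set must be excluded, because oscillators that start at the same point stay together.

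The theorem follows from an inequality for the order parameters $R_l=n^{-1}\sum_{j\le n}e^{il\theta_j}$. This inequality does not require $\alpha$, $K$ or $L$ to be small.

**Proposition 1.** *Let $\alpha,K>0$ and $L>-2$, and suppose that (3) has a hyperbolic stable limit cycle. There are $\mathcal U,\mathcal V$ such that, for all sufficiently small $p$, statement (i) holds and almost every initial state in $\mathcal U^n\times\mathcal V^{N-n}$ satisfies*

$$\Big\langle\sum_{l\ge1}\Lambda_l|R_l|^2\Big\rangle_t\le C\Big(p+\frac1n\Big).\tag{5}$$

*Proof. Step 1: confinement.* Near a hyperbolic planar cycle there are smooth coordinates in which (3) reads $\dot\theta=\omega$, $\dot r=-\lambda r$, with $\lambda>0$ [20]. Use them for $i\le n$, and put $z_j=(x_j-1,y_j)^T$ for $j>n$. Then

$$\dot\theta_i=\omega+Z(\theta_i,r_i)w,\qquad \dot r_i=-\lambda r_i+Q(\theta_i,r_i)w,$$

$$\dot z_j=Az_j+\mathbf e\,w+O(|z_j|^2),\qquad w=p\hat h+q\,\mathbf k\cdot\hat z.$$

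Here $Q=\partial r/\partial y$, $\mathbf e=(0,1)^T$ and $\mathbf k=(L,K)^T$. The vector $\hat z$ is the mean of the $z_j$, and $\hat h$ is the mean of $h=Ky+L(x-1)$ over the first group. The matrices

$$A=\begin{pmatrix}0&1\\-2-L&-\alpha-K\end{pmatrix},\qquad A_0=A+\mathbf e\mathbf k^T=\begin{pmatrix}0&1\\-2&-\alpha\end{pmatrix}$$

have their eigenvalues in the open left half-plane.

Collect all $r_i$ and $z_j$ in a vector $\zeta$, and use maximum norms. Then $\dot\zeta=B(t)\zeta+O(p+|\zeta|^2)$, where $B(t)$ is the matrix of the linear system

$$\dot r_i=-\lambda r_i+Q(\theta_i(t),0)\,\mathbf k\cdot\hat z,\qquad \dot z_j=Az_j+\mathbf e\,\mathbf k\cdot\hat z.$$

In this system $\hat z$ evolves by $A_0$ and each $z_j-\hat z$ evolves by $A$. Its propagator is therefore bounded by $Ce^{-c(t-s)}$, whatever the phases do.

Let $\mathcal U^n\times\mathcal V^{N-n}$ be the set $|\zeta(0)|<r_0$. For small $r_0$ and $p$, variation of constants and Gronwall's inequality give

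$$|\zeta(t)|+|w(t)|\le C\varepsilon(t),\qquad \varepsilon(t)=r_0e^{-ct}+p.$$

The mean field cancels in $z_j-z_{j'}$. This difference solves a linear equation with matrix $A+O(\varepsilon)$ and so decays exponentially. This proves (i).

*Step 2: volume in the phase torus.* Fix $\zeta(0)$, and let $J(t)$ be the Jacobian determinant of the map $\boldsymbol\theta(0)\mapsto\boldsymbol\theta(t)$ of the $n$-torus. Write the variational matrix in blocks $B_{11},B_{12},B_{21},B_{22}$ with respect to $(\boldsymbol\theta,\zeta)$. In the induced operator norms,

$$\|B_{11}\|+\|B_{21}\|+\|B_{22}-B(t)\|\le C\varepsilon(t),\qquad \|B_{12}\|\le C.$$

The tangent plane $d\zeta=0$ is carried by the flow to the graph $d\zeta=\Gamma\,d\boldsymbol\theta$, where

$$\dot\Gamma=B_{22}\Gamma+B_{21}-\Gamma B_{11}-\Gamma B_{12}\Gamma,\qquad\Gamma(0)=0.$$

Thus

$$\|\Gamma(t)\|\le C\int_0^te^{-c(t-s)}\big(\varepsilon+\varepsilon\|\Gamma\|+\|\Gamma\|^2\big)\,ds.$$

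For small $r_0$ and $p$, the same Gronwall argument shows that $\Gamma$ exists for all time and is eventually $O(p)$. Consequently

$$J(t)=\exp\int_0^t\operatorname{tr}(B_{11}+B_{12}\Gamma)\,ds>0.$$

The torus map is homotopic to the identity, so the mean of $J(t)$ over $\boldsymbol\theta(0)$ is 1. By Markov's inequality, the set where $J(t)>t^2$ has normalized measure at most $t^{-2}$. The trace is bounded, so the Borel–Cantelli lemma at integer times gives

$$\limsup_{t\to\infty}t^{-1}\log J(t)\le0\tag{6}$$

for almost every $\boldsymbol\theta(0)$. By Fubini's theorem, (6) holds for almost every initial state.

*Step 3: the trace.* Let $\mathbf Z$ be the vector with entries $Z(\theta_i,r_i)$. Then

$$\operatorname{tr}B_{11}=w\sum_{i\le n}\partial_\theta Z(\theta_i,r_i)+\frac1N\sum_{i\le n}(Z\,\partial_\theta h)(\theta_i,r_i),$$

$$\operatorname{tr}(B_{12}\Gamma)=w\sum_{i\le n}\partial_rZ(\theta_i,r_i)\,\Gamma_{r_i\theta_i}+(\partial_\zeta w)\,\Gamma\mathbf Z.$$

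The functional $\partial_\zeta w$ has norm at most $C$. For large $t$, the last term in each line is therefore $O(p)$, and the first term in the second line is $O(np^2)$. Hence

$$\frac1n\frac{d}{dt}\log J=\frac wn\sum_{i\le n}Z'(\theta_i)+O\Big(p^2+\frac pn\Big),\tag{7}$$

where $Z$ is now evaluated on the cycle.

*Step 4: the mean field.* For large $t$ we have $d\hat z/dt=A_0\hat z+p\,\mathbf e\,\hat h+O(p^2)$. Also $\theta_j(t-s)=\theta_j(t)-\omega s+O(ps)$ when $t-s$ is large. Since $e^{sA_0}$ decays exponentially, we eventually have

$$w=\frac pn\sum_{j\le n}H(\theta_j)+O(p^2),\qquad 
H(\theta)=h(\theta)+\int_0^\infty\mathbf k\cdot e^{sA_0}\mathbf e\;h(\theta-\omega s)\,ds.$$

Here $\mathbf k\cdot(s-A_0)^{-1}\mathbf e=(Ks+L)/(s^2+\alpha s+2)$, so $H_l=G(il\omega)X_l$ for $l\neq0$.

The main term of (7) is thus $p\,n^{-2}\sum_{i,j}Z'(\theta_i)H(\theta_j)$. During one period $2\pi/\omega$ the phases rotate rigidly, up to an error $O(p)$. The average of the main term over that period is therefore

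$$p\sum_{l\neq0}(-il)Z_{-l}H_l|R_l|^2+O(p^2)=2p\sum_{l\ge1}\Lambda_l|R_l|^2+O(p^2).$$

Taking long-time averages in (7) and using (6) gives (5). ∎

*Proof of Theorem 1.* The Erdős–Turán inequality [21] states that, with an absolute constant $C_0$ and for every $M\ge1$,

$$\mathcal D\le C_0\Big(\frac1M+\sum_{l=1}^M\frac{|R_l|}{l}\Big).$$

Choose $M$ and then $\delta_1>0$ so that $C_0(M^{-1}+M\sqrt{\delta_1})\le\delta$. Put $\Lambda_{\min}=\min_{l\le M}\Lambda_l^*$. By Lemma 1, all parameters close enough to the limit in either regime satisfy

$$\sum_{l\ge1}|\varsigma\Lambda_l-\Lambda_l^*|<\tfrac12\delta_1\Lambda_{\min}.$$

This is an open condition, because $X$ and $Z$ depend smoothly on the parameters.

Fix such parameters, and choose $p_0$ and $n_0$ so that $\varsigma C(p_0+1/n_0)\le\frac12\delta_1\Lambda_{\min}$ in (5). Since $|R_l|\le1$ and every $\Lambda_l^*$ is positive, we obtain $\langle|R_l|^2\rangle_t\le\delta_1$ for $l\le M$. The Cauchy–Schwarz inequality now gives $\langle\mathcal D\rangle_t\le\delta$. ∎

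The mechanism is nonisochronicity. By (A4) below, $\Lambda_l^*$ has the sign of $-L\,d\omega/dE$, where $E$ is the energy of the orbit. In regime R the cycle surrounds all three equilibria of (3). Its frequency increases with energy, so repulsion spreads the phases. In regime A the cycle lies in the left potential well. Its frequency decreases with energy, so attraction spreads the phases.

## IV. Chimeralike states: stable periodic solutions

In regime R the incoherence can be made exact.

**Theorem 2.** *Let $-2<L<0$, $0<k<k_0(L)$ and $K=k\alpha$. There are $p_0,\alpha_0>0$, depending only on $L$ and $k$, such that whenever*

$$n\ge2,\qquad N\ge n/p_0,\qquad 0<\alpha\le\alpha_0\,5^{-n/2},$$

*the network has a periodic solution*

$$x_j(t)=X(\omega t+2\pi j/n)\quad(j\le n),\qquad x_j(t)=\xi(\omega t)\quad(j>n)\tag{8}$$

*that is orbitally exponentially stable in $\mathbb R^{2N}$. The function $X$ has period $2\pi$, the function $\xi$ has period $2\pi/n$, and $|\xi-1|+|\xi'|\le Cp$. No two of the first $n$ oscillators ever occupy the same point of the phase plane.*

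The fraction $p_0$ does not shrink with $n$. This does not follow from the usual weak-coupling theory [14], which fixes $n$ first. The weakest restoring force in the splay group is exponentially small in $n$, so at fixed $p$ an error of order $p^2$ would hide its sign. We bound the error in each mode relative to the size of that mode.

For the $m$th mode, $0<m<n$, the Floquet exponents $\nu$ near zero are compared with the roots of

$$\nu^2+\alpha\eta\,\nu+\Omega_m^2=0,\qquad \Omega_m^2\asymp p\sum_{l\equiv m\ (\mathrm{mod}\ n)}l^2|X_l|^2 .\tag{9}$$

Here $\eta>0$ and the $X_l$ are evaluated at $\alpha=0$. Appendix B constructs the solution, and Appendix C proves its stability.

## V. Conclusion

The Liénard network of Ref. [8] has permanent chimeralike states of the chimera-II kind. At fixed parameters they occur in all large networks, with a macroscopic incoherent group, from almost every initial state in an open set. In this sense the size independence suggested in Ref. [8] holds. The suggested need for opposite coupling signs does not hold, since every oscillator of the family supports such states under purely attractive coupling. Under attractive and repulsive coupling there are also periodic attractors whose incoherent oscillators are all distinct.

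The results have limits. The incoherent fraction is small, and we have not computed $p_0$. The parameters depend on $\delta$ in Theorem 1, and the bound on $\alpha$ depends on $n$ in Theorem 2. We have not verified the particular parameter points simulated in Ref. [8], and we do not treat the chaotic chimera-I state.

## APPENDIX

We use the normalized inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$ of $L^2(\mathbb R/2\pi\mathbb Z)$. The operator $P_m$ projects onto the harmonics $l\equiv m\pmod n$. It has norm one on every Sobolev space $H^s$.

### A. The limit cycle

**Weak damping.** Consider

$$\ddot x+\mu(x+\kappa)\dot x+V_\mu'(x)=0,$$

where the polynomial $V_\mu$ depends analytically on $\mu$. For a family of closed orbits $\dot x^2/2+V_0(x)=E$, let $T=2\pi/\omega$ be the period and $S$ the enclosed area. Let $x_c$ be the abscissa of the centroid of that area, and put $\omega_E=d\omega/dE$. Suppose that $x_c(E_*)=-\kappa$ and $dx_c/dE>0$ at $E_*$. Let $X_*(\theta)$ be this orbit, chosen even.

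The energy change in one revolution is $-\mu S\,(x_c+\kappa)+O(\mu^2)$. Its leading term has a simple zero at $E_*$. By the implicit function theorem (the Poincaré–Pontryagin argument), there is a limit cycle for small $\mu>0$, and it tends to $X_*$ with all derivatives. Its nontrivial Floquet exponent is $-\mu\eta+O(\mu^2)$, where

$$\eta=\frac ST\,\frac{dx_c}{dE}>0.$$

At any point of the cycle, take as a basis the flow vector and a vector on which $dE=1$. The monodromy matrix is

$$\begin{pmatrix}1&-dT/dE+O(\mu)\\0&1-\mu\eta T+O(\mu^2)\end{pmatrix}.$$

The covector $d\theta$ is its left eigenvector with eigenvalue 1 and first component $\omega$. Therefore $\mu\,d\theta\to(\omega_E/\eta)\,dE$, and

$$\mu Z\to\frac{\omega\,\omega_E}{\eta}X_*'\quad\text{uniformly}.\tag{A1}$$

**Regime R.** Here $\mu=\alpha$ and $\kappa=k$. Take $V(0)=0$, and put $E=R^4/4$, $x=Ru$, $t=s/R$. The orbit becomes

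$$2u_s^2=1-u^4+2(1-L)R^{-2}u^2+4LR^{-3}u.$$

It tends to $\operatorname{cn}(s,1/\sqrt2)$ as $R\to\infty$. Thus $\omega/R$ is analytic in $1/R$ and has a positive limit. The centroid in $u$ is odd in the coefficient $LR^{-3}$. Differentiating with respect to that coefficient gives

$$x_c=\frac{c_0L}{R^2}\big(1+O(R^{-2})\big),\qquad 
c_0=\frac{2\int_{-1}^1u^2(1-u^4)^{-1/2}du}{\int_{-1}^1(1-u^4)^{1/2}du}>0,$$

and this expansion is also analytic in $1/R$. Every small $k>0$ therefore determines a large $E_*$ with

$$x_c=-k,\qquad dx_c/dE>0,\qquad \omega_E>0,\qquad \omega>2\sqrt2.$$

We also need the Fourier coefficients. Let $Y$ be $X_*$, or a nearby even periodic solution of $\ddot x+V'(x)=w_0$ with a small constant $w_0$. As a function of $t$, it is elliptic of order two, with simple poles of residues $\pm i\sqrt2$.

After scaling, its periods and poles are close to those of $\operatorname{cn}$. Since $Y$ is real and even, it has periods $T$ and $\tilde T$ with $\operatorname{Re}\tilde T=T/2$, a pole $t_1$ on the imaginary axis, and a pole $t_2=\tilde T-t_1$. Put $a=e^{i\omega t_1}$ and $b=-e^{i\omega t_2}$. Both are real and tend to $e^{-\pi/2}$ as $R\to\infty$. We take $k_0$ so small that both lie in $(0.2,0.21)$.

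Integrating $Ye^{il\omega t}$ around a period cell gives

$$|Y_l|=\sqrt2\,\omega\,\frac{|a^l-(-b)^l|}{1-(-ab)^l},\qquad l\ge1.\tag{A2}$$

If $a=b$, all nonzero even harmonics vanish. Then $V'-w_0$ is odd about the mean of $Y$, which forces $L+w_0=0$. This is impossible for small $w_0$. Hence $a\ne b$, and $|Y_l|\ge c\,5^{-l}$ uniformly for $Y$ near $X_*$.

Put $a_+=\max(a,b)$. Let $l'=l+d>l\ge1$, where either $l$ is odd or both $l$ and $l'$ are even. The ratio of the numerators in (A2) at $l'$ and $l$ is at most $a_+^d$ in the first case and $(l'/l)a_+^d$ in the second. Also $l'/l\le2^d$ in the first case and $(l'/l)^2\le2^d$ in the second. In both cases,

$$l'|Y_{l'}|\le\frac{1+a_+^2}{1-a_+^2}\,(2a_+)^d\;l|Y_l|.$$

Given $0<m<n$, choose $l\in\{m,n-m\}$, with $l$ odd if $n$ is odd. The bound then applies to $l'=n,2n,\dots$, and summing gives

$$\|P_0Y'\|^2\le2\Big(\frac{1+a_+^2}{1-a_+^2}\Big)^2\frac{4a_+^2}{1-4a_+^2}\,\|P_mY'\|^2\le0.52\,\|P_mY'\|^2.\tag{A3}$$

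Every nonzero residue class contains an $l$ with $0<|l|\le n/2$, so $\|P_mY'\|\ge c\,5^{-n/2}$.

**Regime A.** The substitution $x=-\frac12+\sigma^2u$, $t=s/\sigma$ is the usual Bogdanov–Takens scaling. It turns (3) into

$$u_{ss}+\alpha\sigma(u+\kappa)u_s+\big(\tfrac32-\sigma^2u\big)(1-u^2)=0.$$

This is weakly damped for every fixed $\alpha$, with $\mu=\alpha\sigma$. At $\sigma=0$, the variable $v=u+1$ obeys $v_{ss}+3v-\frac32v^2=0$. With $E$ measured from the bottom of this well, the standard small-amplitude expansions are

$$\omega=\sqrt3\Big(1-\frac{5E}{72}+O(E^2)\Big),\qquad u_c=-1+\frac E{12}+O(E^2).$$

For $\kappa$ slightly below 1, the weak-damping hypotheses therefore hold, and $\omega_E<0$.

The orbit is an elliptic function with one pole $s_0$ per cell, with principal part $4(s-s_0)^{-2}$. The residue of $ue^{il\omega s}$ there is nonzero. Integration around a cell then shows that $u_l\neq0$ for every $l\ge1$.

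**Proof of Lemma 1.** In regime R, for $l\neq0$,

$$G(il\omega)\to g_l=L\Big(1+\frac{|L|}{l^2\omega^2-2}\Big),\qquad 1\le\frac{g_l}{L}\le\frac43.$$

In regime A the unscaled frequency tends to zero, so $G(il\omega)\to g_l=9/32$. The scaling multiplies $X_l$ by $\sigma^2$ and $Z$ by $\sigma^{-3}$. In both regimes, (A1) gives

$$\varsigma\Lambda_l\to\Lambda_l^*=-\frac{\omega\,\omega_E}{\eta}\,g_l\,l^2|X_{*,l}|^2>0,\tag{A4}$$

where the right side is in scaled variables in regime A. Uniformly in the limit, $|G(il\omega)|\le Cl$, the coefficients of $\mu Z$ are bounded, and those of the orbit are $O(l^{-4})$. Dominated convergence gives convergence in $\ell^1$. ∎

### B. Existence of the periodic solution

Let $\omega_*$ be the frequency of $X_*$ in regime R. Put $D=\omega\partial_\theta$, $f=X_*'/\|X_*'\|$ and $\mathcal F(X)=D^2X+\alpha(X+k)DX+V'(X)$. We solve

$$\mathcal F(X)-w=\chi f,\qquad\langle f,X\rangle=0,\qquad\mathcal F(\xi)=w,$$

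$$w=(\alpha kD+L)(pP_0X+q\xi)-L,$$

for $(X,\xi,\chi)\in H^2\times H^2\times\mathbb R$. At $(\omega,\alpha,p)=(\omega_*,0,0)$ a solution is $(X_*,1,0)$.

The linearization there is triangular. Its $\xi$ block is $D^2+2$, which is invertible. The self-adjoint operator $\mathcal L=D^2+V''(X_*)$ has kernel spanned by $f$, because $\omega_E\neq0$. So the $(X,\chi)$ block is invertible as well.

The implicit function theorem gives a solution analytic in $(\omega,\alpha,p)$. Its domain and bounds are independent of $n$, since $\|P_0\|=1$. Uniqueness in the $\xi$ equation shows that $\xi$ has period $2\pi/n$. Also $\|\xi-1\|_{H^2}\le Cp$.

At $\alpha=0$, the reflection $\theta\to-\theta$ and uniqueness show that $X$ and $\xi$ are even and that $\chi=0$. Hence $\chi=\alpha\tilde\chi$. Taking the inner product of the first equation with $X'$ at $p=0$ gives

$$\tilde\chi(\omega,0,0)\,\langle f,X'\rangle=\frac{S}{2\pi}(x_c+k).$$

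This has a simple zero at $\omega_*$. So $\tilde\chi=0$ determines $\omega(\alpha,p)$ analytically, with bounds uniform in $n$, and we obtain (8).

All oscillators obey the same driven planar equation. If two of the first $n$ met once, they would agree forever, and $X$ would be invariant under a nontrivial shift. This is impossible because $X_1\neq0$.

Finally, let $\alpha=0$. Differentiating the $\xi$ equation gives

$$(D^2+V''(\xi)-qL)\xi'=pLP_0X'.$$

Hence $\|w-w_0\|\le\|w'\|\le Cp\|P_0X'\|$, where $w_0$ is the mean of $w$. Let $Y$ be the even solution of $D^2Y+V'(Y)=w_0$ near $X_*$. Since $\mathcal L$ is invertible on even functions, $\|X'-Y'\|\le Cp\|P_0X'\|$. For small $p$ this is at most $2Cp\|P_0Y'\|$. With (A3) we obtain, for $0<m<n$,

$$\rho:=\|P_mX'\|\ge c\,5^{-n/2},\qquad\|P_0X'\|^2\le0.6\,\rho^2\qquad(\alpha=0).\tag{B1}$$

### C. Stability of the periodic solution

The variational equation is

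$$\ddot v_i+\frac d{dt}\big[(\alpha x_i+K)v_i\big]+V''(x_i)v_i=K\dot{\bar v}+L\bar v.$$

**Perturbations that split the cluster.** Consider perturbations that are supported on the cluster and sum to zero. Each component obeys a real planar equation with zero right side. At $\alpha=p=0$ its multipliers are $\exp(\pm2\pi i\sqrt{2+L}/\omega)$, which are not real because $\omega>2\sqrt2$. They remain complex conjugate for small $\alpha$ and $p$. Their product is $\exp[-\int_0^T(\alpha\xi+K)dt]<1$, so both lie inside the unit circle.

**The remaining perturbations.** These have a common value $v_c$ on the cluster. A time shift by $T/n$, combined with a cyclic shift of the first $n$ indices, acts on their solutions, and its $n$th power is the monodromy map. Its eigenvectors have the form

$$v_j=e^{\nu t-2\pi imj/n}\,U(\omega t+2\pi j/n),\qquad v_c=e^{\nu t}W(\omega t),$$

with $0\le m<n$, $|\operatorname{Im}\nu|\le\omega/2$, $U$ periodic and $W=P_mW$. They satisfy

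$$\mathcal A_XU=\mathcal B\,(pP_mU+qW)=\mathcal A_\xi W,\tag{C1}$$

where $\mathcal B=\alpha k(D+\nu)+L$,

$$\mathcal A_XU=(D+\nu)^2U+\alpha(D+\nu)[(X+k)U]+V''(X)U,$$

and $\mathcal A_\xi$ is defined likewise.

At $\alpha=0$, the map $(U,W)(\theta)\mapsto-\overline{(U,W)(-\theta)}$ commutes with $P_m$ and fixes $f$. It takes the problem at $\nu$ to the problem at $-\bar\nu$. We call this reversibility.

The variational matrix is bounded in the maximum norm, so $|\operatorname{Re}\nu|\le C$. At $\alpha=p=0$, problem (C1) is triangular and is singular only at $\nu=0$ and $\nu=\pm i\sqrt2$. By compactness and a Neumann series, all exponents are close to these three points when $\alpha$ and $p$ are small, uniformly in $n$ and $m$.

**Exponents near $\pm i\sqrt2$.** Here the kernel of $(D+\nu)^2+2$ consists of the constants, so only $m=0$ contributes. Eliminating $U$ and the nonconstant part of $W$ leaves an analytic equation

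$$\nu^2+\alpha\nu+2+O(p)=0,$$

with one root near each of the two points. By reversibility these roots are imaginary at $\alpha=0$. At $p=0$ their real part is $-\alpha/2$. Thus $\operatorname{Re}\nu=-\alpha/2+O(\alpha p)<0$.

**Reduction near zero.** Eliminating $W$ gives $\mathcal MU=p\mathcal NU$, where

$$\mathcal G=\mathcal B+q\mathcal B(\mathcal A_\xi-q\mathcal B)^{-1}\mathcal B,\qquad
\mathcal M=\mathcal A_X-p\mathcal GP_0,\qquad\mathcal N=\mathcal G(P_m-P_0).$$

The operator $\mathcal G$ commutes with every $P_m$ and is bounded from $H^1$ to $L^2$. At $\alpha=0$ it is bounded on $L^2$. At $\alpha=\nu=0$ it is self-adjoint and differs by $O(p)$ from the Fourier multiplier $g_l$.

For $\varphi\in L^2$, the bordered system $\mathcal MU=d\,f+\varphi$, $\langle f,U\rangle=1$ has a unique solution

$$U=\Phi+\mathcal R\varphi,\qquad d=d_0(\nu)-\langle\Psi,\varphi\rangle.$$

The function $\Phi\in H^2$, the operator $\mathcal R:L^2\to H^2$, the number $d_0$ and the functional $\langle\Psi,\cdot\rangle$ are analytic in $(\nu,\alpha,p)$, with uniform bounds.

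The exponents for $m=0$ are the zeros of $d_0$. For $m\neq0$, put $\Pi=P_m+P_0$ and note that $\mathcal N=\Pi\mathcal N\Pi$. Setting $\varphi=p\mathcal NU$ shows that the exponents are the zeros of

$$d_m=d_0-p\Delta,\qquad\Delta(\nu,\alpha)=\big\langle\Pi\Psi,\ \mathcal N(1-p\mathcal R\mathcal N)^{-1}\Pi\Phi\big\rangle.\tag{C2}$$

By reversibility, $d_0$ and $\Delta$ are real when $\alpha=0$ and $\nu$ is imaginary.

**The mode $m=0$.** Time translation gives $\mathcal MX'=0$ at $\nu=0$, so $d_0(0)=0$. At $\alpha=0$, the function $d_0$ is real on both the real and imaginary axes, so $d_0'(0)=0$. Hence

$$d_0=\alpha a_1\nu+a_2(\nu)\nu^2,$$

where $a_1$ is real and both coefficients are analytic in $\alpha$ and $p$.

At $\alpha=p=0$ we have $\mathcal M=\mathcal L+2\nu D+\nu^2$. Differentiating the family of undamped orbits with respect to $\omega$ shows that $\Phi=f+\nu\,\partial_\omega X_*/\|X_*'\|+O(\nu^2)$. It follows that

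$$a_*:=a_2(0)\big|_{\alpha=p=0}=\frac{\partial_\omega(\omega\|X_*'\|^2)}{\|X_*'\|^2}>0,$$

because $\omega\|X_*'\|^2=S/2\pi$ and $\omega_E>0$.

At $p=0$, the second zero of $d_0$ is the exponent $-\alpha\eta+O(\alpha^2)$ of the planar cycle. So $a_1=a_*\eta+O(\alpha+p)>0$. The two zeros of $d_0$ are therefore $0$ and a negative number. The zero exponent has no Jordan chain, since a chain would require $d_0'(0)=0$.

**The modes $m\neq0$.** At $\alpha=\nu=0$, the operator $\mathcal M$ is self-adjoint, so $\Psi=\Phi=X'/\langle f,X'\rangle$. By (B1),

$$\|\Pi\Phi\|+\|\Pi\Psi\|\le C(\rho+|\nu|+\alpha).$$

Inserting this in (C2) gives

$$|\Delta(\nu,0)-\Delta(0,0)|\le C|\nu|(\rho+|\nu|),\qquad
|\Delta(\nu,\alpha)-\Delta(\nu,0)|\le C\alpha(\rho+|\nu|+\alpha).\tag{C3}$$

For the second bound, note that each factor of the inner product changes by $O(\alpha)$ in $L^2$. The change of the right factor is paired with $\Pi\Psi$. The change of the left factor is paired with the right factor at $\alpha=0$, where $\mathcal N$ is bounded on $L^2$.

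Moreover, with the $X_l$ evaluated at $\alpha=0$,

$$\langle f,X'\rangle^2\Delta(0,0)=\sum_{l\equiv m}g_ll^2|X_l|^2-\sum_{l\equiv0}g_ll^2|X_l|^2+O(p\rho^2).$$

By (B1) and $1\le g_l/L\le\frac43$, the right side is at most $-|L|\rho^2/5+O(p\rho^2)$. Therefore $\Omega_m^2:=-p\Delta(0,0)/a_*$ lies between $cp\rho^2$ and $Cp\rho^2$.

Let $F=d_m/a_*$, and let $F_0$ be the polynomial in (9). Fix a small $\tau>0$ and take $\alpha,p\le\tau^3$. For $|\nu|\le\tau$, the expansion of $d_0$ and (C3) give

$$|F-F_0|\le C\tau(|\nu|^2+\alpha|\nu|)+Cp(|\nu|+\alpha)(\rho+|\nu|+\alpha).\tag{C4}$$

For $\nu=is$ with $s$ real, the reality of $a_2$ and $\Delta$ at $\alpha=0$ gives the sharper bound

$$|\operatorname{Im}(F-F_0)|\le C\tau\alpha|s|+Cp\alpha(\rho+|s|+\alpha).\tag{C5}$$

We claim that no convex combination $\tilde F$ of $F$ and $F_0$ vanishes on the boundary of the half-disc $|\nu|\le\tau$, $\operatorname{Re}\nu\ge0$. On the arc, $\tilde F=\nu^2+O(\tau^3)\neq0$.

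On the diameter, suppose that $\operatorname{Im}\tilde F(is)=0$. By (B1) and the hypothesis of Theorem 2, $\alpha/\rho\le C\alpha_0$, which we take to be small. Since $\operatorname{Im}F_0=\alpha\eta s$, the bound (C5) implies $|s|\le Cp\rho$. Then (C4) gives

$$\operatorname{Re}\tilde F(is)\ge p\rho^2\Big(c-Cp-C\frac\alpha\rho\Big)>0$$

when $p_0$ and $\alpha_0$ are small. This proves the claim.

The polynomial $F_0$ has no zeros in the half-disc, so by the argument principle $F$ has none. Thus the multiplier 1 is simple, and all other multipliers lie inside the unit circle. The Andronov–Witt theorem gives orbital exponential stability, which completes the proof of Theorem 2. ∎

## References

[1] Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. **5**, 380 (2002).

[2] D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. **93**, 174102 (2004).

[3] M. Wolfrum and O. E. Omel'chenko, Phys. Rev. E **84**, 015201(R) (2011).

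[4] K. Kaneko, Physica D **41**, 137 (1990).

[5] G. C. Sethia and A. Sen, Phys. Rev. Lett. **112**, 144101 (2014).

[6] L. Schmidt, K. Schönleber, K. Krischer, and V. García-Morales, Chaos **24**, 013102 (2014).

[7] A. Yeldesbay, A. Pikovsky, and M. Rosenblum, Phys. Rev. Lett. **112**, 144103 (2014).

[8] A. Mishra, C. Hens, M. Bose, P. K. Roy, and S. K. Dana, arXiv:1506.00836 (2015).

[9] P. Ashwin and O. Burylko, Chaos **25**, 013106 (2015).

[10] C. Bick and P. Ashwin, Nonlinearity **29**, 1468 (2016).

[11] J. Eldering, J. S. W. Lamb, T. Pereira, and E. Roque dos Santos, Nonlinearity **34**, 5344 (2021).

[12] F. M. Sélley and M. Tanzi, arXiv:2110.05618 (2021).

[13] D. Golomb, D. Hansel, B. Shraiman, and H. Sompolinsky, Phys. Rev. A **45**, 3516 (1992).

[14] P. Ashwin and J. W. Swift, J. Nonlinear Sci. **2**, 69 (1992).

[15] S. Watanabe and J. W. Swift, J. Nonlinear Sci. **7**, 503 (1997).

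[16] D. Ruelle, J. Stat. Phys. **85**, 1 (1996).

[17] S.-Y. Ha and S. Ryoo, arXiv:2004.05252 (2020).

[18] S.-Y. Ryoo, arXiv:2601.01203 (2026).

[19] C. Moreno-Earle, S.-Y. Ryoo, and G. To, arXiv:2605.01695 (2026), Sec. 6.

[20] A. Guillamon and G. Huguet, SIAM J. Appl. Dyn. Syst. **8**, 1005 (2009).

[21] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, New York, 1974), Chap. 2.
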